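\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\sP{\mathscr P}
\def\sQ{\mathscr Q}
\def\sS{\mathscr S}
\def\N{{\mathbb N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Nge#1{\N_{\ge #1}}

\title{\bf A short proof of the Banks--Martin theorem\\ on primitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of integers greater than $1$ is {\em primitive} when none of its members is a multiple of another. Let $\sP$ be a set of primes with
$$
\sum_{p\in\sP}p^{-1}\le 1+\bigg(1-\sum_{p\in\sP}p^{-2}\bigg)^{1/2}.
$$
Banks and Martin proved that, among primitive sets consisting of products of at least $k$ primes from $\sP$, the sum of $1/(n\log n)$ is largest for the set of all products of exactly $k$ such primes. They deduced this from a sharp theorem for the weights $n^{-t}$. We prove both results in full by a two-step induction: divide out the least prime factor if $k\ge2$, and cancel the primes belonging to the set if $k=1$. The only calculation needed is the expansion of a square.
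\end{abstract}

\section{Introduction}
\label{sec:intro}

Call a set of integers greater than $1$ \emph{primitive} when none of its members is a multiple of another (we allow the empty set). Erd\H os~\cite{Erdos} showed in 1935 that the sum of $1/(n\log n)$ over a primitive set is bounded by an absolute constant, and he later asked whether the primes give the largest sum. Lichtman~\cite{Lichtman} has proved that they do.

While that question was still open, Banks and Martin~\cite{BM} studied what happens when only some of the primes may be used. Given a set of primes $\sP$, finite or infinite, write $\N(\sP)$ for the set of natural numbers having no prime factor outside~$\sP$. In their terminology, a primitive subset $\sS^\star$ of a set $\mathscr U$ is {\em Erd\H os-best among primitive subsets of $\mathscr U$} if
$$
\sum_{n\in\sS}\frac1{n\log n}\le\sum_{n\in\sS^\star}\frac1{n\log n}
$$
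for all primitive $\sS\subset\mathscr U$. The purpose of this note is to give a simpler proof of their three theorems, the first of which reads as follows.

\begin{theorem}[Banks--Martin]
\label{thm:main}
A set of primes $\sP$ is Erd\H os-best among primitive subsets of $\N(\sP)$ whenever
\begin{equation}
\label{eq:hyp1}
\sum_{p\in\sP}p^{-1}\le 1+\bigg(1-\sum_{p\in\sP}p^{-2}\bigg)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The quantity under the square root is positive, because $\sum_{n\ge2}n^{-2}<1$. It is checked in~\cite{BM} that the twin primes greater than $3$ satisfy~\eqref{eq:hyp1}.
\end{remark}

The second theorem also imposes a lower bound on $\Omega(n)$, the number of prime factors of $n$ with repetitions counted. Put
$$
\N_k(\sP)=\{n\in\N(\sP)\colon\Omega(n)=k\}
\quad\text{and}\quad
\Nge{k}(\sP)=\{n\in\N(\sP)\colon\Omega(n)\ge k\}.
$$
For $k\ge1$ the set $\N_k(\sP)$ is primitive, and $\N_1(\sP)=\sP$.

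\begin{theorem}[Banks--Martin]
\label{thm:main2}
If $\sP$ satisfies~\eqref{eq:hyp1} and $k\ge1$, then $\N_k(\sP)$ is Erd\H os-best among primitive subsets of $\Nge{k}(\sP)$.
\end{theorem}

\noindent Taking $k=1$ recovers Theorem~\ref{thm:main}. Our argument also shows that the maximizer is unique. For nonempty $\sP$ satisfying~\eqref{eq:hyp1}, this yields the strict inequalities
\begin{equation}
\label{eq:chain}
\sum_{n\in\N_k(\sP)}\frac1{n\log n}>\sum_{n\in\N_{k+1}(\sP)}\frac1{n\log n}
\qquad(k\ge1)
\end{equation}
stated in~\cite{BM}.

Behind both results lies a theorem about the sums
$$
\Sigma_t(\sS)=\sum_{n\in\sS}n^{-t}.
$$

\begin{theorem}[Banks--Martin]
\label{thm:t-best}
Suppose that the real number $t>1$ and the set of primes $\sP$ satisfy
\begin{equation}
\label{eq:hypt}
\Sigma_t(\sP)\le 1+\big(1-\Sigma_{2t}(\sP)\big)^{1/2}.
\end{equation}
If $k\ge1$ and $\sS$ is a primitive subset of $\Nge{k}(\sP)$, then
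\begin{equation}
\label{eq:goal}
\Sigma_t(\sS)\le\Sigma_t(\N_k(\sP)).
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:t-best} in~\cite{BM} is an induction on the size of $\sP$, in which $\sS$ is partitioned by greatest common divisors with an element having the fewest prime factors. That induction needs all of the inequalities $\Sigma_t(\N_{k+1}(\sP))\le\Sigma_t(\N_k(\sP))$ in advance, and these are obtained from the Jacobi--Trudi identity and the positivity of Schur functions. The proof below needs only the inequality with $k=1$, which is a rewriting of~\eqref{eq:hypt}. The others come out as instances of~\eqref{eq:goal}, so that symmetric functions and log-concavity are not used at all. One could instead approach Theorem~\ref{thm:t-best} through the product theorem for weighted posets of Harper~\cite{Harper} and Hsieh--Kleitman~\cite{HK}, but this would move the work into the proof of that theorem.

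For the weight $1/(n\log n)$, more is now known. Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao~\cite[Theorem~1.3]{ABL} used Markov chains to prove the conclusion of Theorem~\ref{thm:main2} for every set of odd primes. Their Theorem~1.4, combined with~\cite{Lichtman}, gives the conclusion of Theorem~\ref{thm:main} for every set of primes. This line of work relies on analytic estimates for sums over primes, of which we need none. The results just quoted do not include Theorem~\ref{thm:t-best}, nor Theorem~\ref{thm:main2} when $2\in\sP$ and $k\ge2$. In the latter case some hypothesis is necessary, since Lichtman~\cite{LichtmanAlmost} showed that the conclusion of Theorem~\ref{thm:main2} fails for the set of all primes when $k=6$.

Each of our two steps has a precedent. Induction by removal of the least prime factor was used by Erd\H os and Zhang~\cite{EZ}; see also Lichtman and Pomerance~\cite[\S5]{LP}. Cancelling the primes that belong to a primitive set is a standard reduction, found for instance in Chan, Lichtman and Pomerance~\cite[\S3]{CLP}, who quote the Banks--Martin theorem as the base case of their own induction. What we add is the way the steps are combined. The Erd\H os--Zhang argument compares the elements of least prime factor $p$ with $p$ itself, and for the weight $n^{-t}$ that comparison can fail as soon as $\Sigma_t(\sP)>1$. We compare them instead with the elements of $\N_k(\sP)$ of least prime factor $p$, for $k\ge2$, and we pass from two prime factors to one only after summing over~$p$. This reaches the exact threshold~\eqref{eq:hypt}.

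Section~\ref{sec:reductions} reduces everything to Theorem~\ref{thm:t-best} for finite $\sS$, and Section~\ref{sec:proof} settles that case. The integration over $t$ and the calculation in Lemma~\ref{lem:square} come from~\cite{BM}. We give both in full, so the proofs depend on none of the works cited.

\section{Quick reductions}
\label{sec:reductions}

Deleting primes from $\sP$, or increasing $t\ge1$, can only lower the left side of~\eqref{eq:hypt} and raise the right side. Thus \emph{condition~\eqref{eq:hypt} passes to subsets of $\sP$ and to larger values of~$t$.}

\begin{proof}[Proof of Theorem~\ref{thm:t-best}, assuming it for finite $\sS$]
Every finite subset of $\sS$ is primitive, and $\Sigma_t(\sS)$ is the supremum of the sums over these subsets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}, assuming Theorem~\ref{thm:t-best}]
Condition~\eqref{eq:hyp1} is~\eqref{eq:hypt} at $t=1$, so~\eqref{eq:hypt} holds for all $t>1$. Since $\int_1^\infty n^{-t}\,dt=1/(n\log n)$ for $n>1$, and series of positive terms may be integrated termwise, every primitive $\sS\subset\Nge{k}(\sP)$ satisfies
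\begin{equation}
\label{eq:integral}
\sum_{n\in\sS}\frac1{n\log n}=\int_1^\infty\Sigma_t(\sS)\,dt
\le\int_1^\infty\Sigma_t(\N_k(\sP))\,dt=\sum_{n\in\N_k(\sP)}\frac1{n\log n}.
\end{equation}
This is Theorem~\ref{thm:main2}, and its case $k=1$ is Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:t-best}}
\label{sec:proof}

Fix $t>1$. The hypothesis is used only through the following lemma.

\begin{lemma}
\label{lem:square}
If a set of primes $\sQ$ satisfies~\eqref{eq:hypt}, then $\Sigma_t(\N_2(\sQ))\le\Sigma_t(\sQ)$.
\end{lemma}

\begin{proof}
Put $a=\Sigma_t(\sQ)$ and $b=\Sigma_{2t}(\sQ)$. Expanding $a^2$ gives $2\Sigma_t(\N_2(\sQ))=a^2+b$, so we must show that $a^2+b\le2a$. If $a\le1$, this follows from $a^2\le a$ and $b\le a$. If $a>1$, then~\eqref{eq:hypt} says that $(a-1)^2\le1-b$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t-best} for finite $\sS$]
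Choose an integer $r\ge0$ such that $\Omega(n)\le r$ for all $n\in\sS$. We prove~\eqref{eq:goal} by induction on $r$, simultaneously for all $k\ge1$ and all $\sP$ satisfying~\eqref{eq:hypt}; recall that every subset of such a $\sP$ also satisfies~\eqref{eq:hypt}. If $r=0$ then $\sS$ is empty, so let $r\ge1$.

\medskip
\noindent\emph{Step 1: $k\ge2$.} For $p\in\sP$, put
$$
\sP_p=\{q\in\sP\colon q\ge p\}
\quad\text{and}\quad
\sS_p=\{n/p\colon n\in\sS\text{ has least prime factor }p\}.
$$
Then $\sS_p$ is a primitive subset of $\Nge{k-1}(\sP_p)$ on which $\Omega\le r-1$. By the induction hypothesis,
\begin{equation}
\label{eq:step1}
\Sigma_t(\sS)=\sum_{p\in\sP}p^{-t}\,\Sigma_t(\sS_p)
\le\sum_{p\in\sP}p^{-t}\,\Sigma_t(\N_{k-1}(\sP_p))=\Sigma_t(\N_k(\sP)),
\end{equation}
where both equalities come from sorting integers by their least prime factor.

\medskip
\noindent\emph{Step 2: $k=1$.} Put $\sQ=\sP\setminus\sS$. A prime in $\sS$ divides no other element of $\sS$, so $\sS\setminus\sP$ is a primitive subset of $\Nge{2}(\sQ)$. Step~1, already proved for this value of $r$, and Lemma~\ref{lem:square} give
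\begin{equation}
\label{eq:step2}
\Sigma_t(\sS\setminus\sP)\le\Sigma_t(\N_2(\sQ))\le\Sigma_t(\sQ)=\Sigma_t(\sP\setminus\sS).
\end{equation}
Adding $\Sigma_t(\sS\cap\sP)$ to both ends yields $\Sigma_t(\sS)\le\Sigma_t(\sP)$, and the induction is complete.
\end{proof}

All three theorems are now proved. We close by justifying the claim of uniqueness made in the introduction.

\begin{remark}
With Theorem~\ref{thm:t-best} in hand, \eqref{eq:step1} and~\eqref{eq:step2} hold for infinite $\sS$ too. Suppose that~\eqref{eq:hypt} is strict. For nonempty $\sQ\subset\sP$, both cases in the proof of Lemma~\ref{lem:square} then give a strict inequality (the first because $b<a$). By~\eqref{eq:step2}, equality in~\eqref{eq:goal} with $k=1$ forces $\sP\subset\sS$, and hence $\sS=\sP$. By~\eqref{eq:step1} and induction on $k$, equality with $k\ge2$ forces $\sS_p=\N_{k-1}(\sP_p)$ for every $p\in\sP$, and hence $\sS=\N_k(\sP)$.

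If $\sP$ is nonempty and satisfies~\eqref{eq:hyp1}, then~\eqref{eq:hypt} is strict for every $t>1$. The integrals in~\eqref{eq:integral} are finite, being at most $\sum_{p\in\sP}1/(p\log p)\le2/\log2$ by Theorem~\ref{thm:main}. Therefore the inequality in~\eqref{eq:integral} is strict unless $\sS=\N_k(\sP)$. The choice $\sS=\N_{k+1}(\sP)$ gives~\eqref{eq:chain}.
\end{remark}

\end{document}
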